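# Forward-backward evolution equations with continuous coefficients of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yong proved that a forward-backward evolution equation is well posed if its generator is self-adjoint or skew-adjoint, its coefficients are $C^1$ and globally Lipschitz, and one Lyapunov operator serves an entire homotopy of equations. We prove well-posedness for every $C_0$-semigroup and for coefficients that are merely continuous, with no growth condition. The Lyapunov inequalities are required only for the given equation. The theorem contains Yong's. For linear equations with a contraction semigroup, its hypothesis is equivalent to global solvability of the Riccati equation. We also construct the decoupling field.

## 1. Introduction

Let $X$ be a separable real Hilbert space and let $A$ generate a $C_0$-semigroup $S(t)$. We study mild solutions on $[0,T]$ of

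$$
\dot y=Ay+b(t,y,\psi),\qquad \dot\psi=-A^*\psi-g(t,y,\psi),\qquad y(0)=x,\quad \psi(T)=h(y(T)).\tag{1}
$$

### Known results

The most general Lyapunov criterion for (1) that we know is Yong's [1, Theorem 6.1]. It gives existence, uniqueness and Lipschitz stability under three assumptions:

1. $A^*=A$ is negative definite, or $A^*=-A$.
2. The maps $b,g,h$ are $C^1$ and globally Lipschitz.
3. A single Lyapunov operator serves all the systems $(\rho b,\rho g,\rho h)$, $0\le\rho\le1$.

Section 8 of [1] sketches two extensions. One allows nondifferentiable Lipschitz coefficients. The other allows $C^1$ coefficients with derivatives bounded on bounded sets, under separate one-sided growth bounds on $b$ and $g$. Section 10 of [1] lists general generators and the construction of a decoupling field as open problems.

Under monotonicity conditions, Wang [2] treated general linear parts by homotopy. In the stochastic theory, the continuation method [3, 4, 5] and its recent forms [6, 7] assume global Lipschitz bounds. Hu [8] and Meynard [9] allow less regular monotone coefficients, under growth assumptions and without an unbounded generator. Convex Hamiltonian systems can also be treated variationally [10].

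### What is new

Theorem 1 removes the restriction on $A$, the differentiability, the Lipschitz condition and the homotopy simultaneously. It needs no compactness or variational structure, and the coefficients need not even be bounded on bounded sets. To our knowledge, this is new already under classical monotonicity (Example 1).

Theorem 2 allows degenerate dissipation. Theorem 3 constructs the decoupling field. Theorem 4 shows that Yong's theorem is a special case and gives the linear converse. We do not treat couplings $b,g$ that contain differential operators.

The interval-by-interval construction in Section 3 follows the decoupling method [11, 12]. Yosida approximation was used for forward-backward equations in [8]. The idea of obtaining $L^1$ compactness from monotonicity, without growth conditions, comes from the work of Brezis and Browder on Hammerstein equations [13].

## 2. Statements

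Put $Z=X\times X$, $z=(y,\psi)$ and $F=(b,-g)$. Our standing assumption is:

**(C)** The map $h$ is continuous. The map $F$ is measurable in $t$ and continuous in $z$. Each point of $Z$ has a neighbourhood $O$ such that $F$ is bounded on $[0,T]\times O$.

Jointly continuous $b,g,h$ satisfy (C), because $[0,T]$ is compact. Lipschitz conditions are always meant to be uniform in the remaining variables.

A *path* on $[t_1,t_2]$ with *forcing* $f=(f_1,f_2)\in L^1(t_1,t_2;Z)$ is a function $z=(y,\psi)$ satisfying

$$
y(t)=S(t-t_1)y(t_1)+\int_{t_1}^tS(t-\sigma)f_1\,d\sigma,\qquad
\psi(t)=S(t_2-t)^*\psi(t_2)-\int_t^{t_2}S(\sigma-t)^*f_2\,d\sigma .
$$

The *data* of a path on $[s,T]$ are

$$(x,e,\eta)=\big(y(s),\ f-F(\cdot,z),\ \psi(T)-h(y(T))\big).$$

A mild solution is a path with $e=0$ and $\eta=0$.

Hats denote differences: $\hat z=z-z'$, $\hat h=h(y)-h(y')$, and so on. For two paths put

$$\varepsilon(z,z')=|\hat x|+\|\hat e\|_{L^1}+|\hat\eta|.$$

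**Definition.** Let $\Pi(t)=\begin{pmatrix}P(t)&\Gamma(t)^*\\ \Gamma(t)&\bar P(t)\end{pmatrix}$ and $R(t)$ be uniformly bounded self-adjoint operators on $Z$, with $\Pi$ strongly continuous and $R$ strongly measurable. Write $V_t(z)=\langle\Pi(t)z,z\rangle$. We call $(\Pi,R)$ a *Lyapunov pair* if every path on every subinterval satisfies

$$
V_{t_2}(z(t_2))-V_{t_1}(z(t_1))\le\int_{t_1}^{t_2}\langle Rz+2\Pi f,z\rangle\,dt.\tag{2}
$$

The pair is *invertible* if $\sup_t\|\Pi(t)^{-1}\|<\infty$. In that case $\Pi^{-1}$ is strongly continuous.

For $\Pi$ of class $C^1$, inequality (2) follows from

$$
\langle\dot\Pi z,z\rangle+2\langle\Pi z,(Ay,-A^*\psi)\rangle\le\langle Rz,z\rangle\quad\text{on }\operatorname{dom}A\times\operatorname{dom}A^*.\tag{3}
$$

To see this, differentiate along paths with $C^1$ forcing and endpoint values in the domains, and use density.

Given a Lyapunov pair, define

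$$G(t,z)=-2\Pi(t)F(t,z)-R(t)z,\qquad D(t,z,z')=\langle\hat G,\hat z\rangle,\qquad d(y,y')=V_T(\hat y,\hat h).$$

The following conditions are required for all arguments, with constants $\delta,L>0$.

- **(M)** $D\ge0$ and $d\ge0$.
- **(S)** $D\ge\delta|\hat z|^2$.
- **(I)** $|\hat g|^2\le L(|\hat\psi|^2+D)$ and $|\hat h|^2\le Ld$.
- **(II)** $|\hat b|^2\le L(|\hat y|^2+D)$.

We also use one of two sign conditions.

- **(a)** $\bar P(t)\le0$ for all $t$.
- **(b)** $\bar P(0)\le0$, $\bar P(T)\le0$, and $S(t)$ is compact for $t>0$.

**Theorem 1 (main theorem).** *Suppose an invertible Lyapunov pair satisfies (M), (S), and either (a) or (b). Then (1) has a unique mild solution $z$ for every $x\in X$. If paths $z_n$ satisfy $\varepsilon(z_n,z)\to0$, then $z_n\to z$ uniformly. If $F$ and $h$ are also Lipschitz, then any two paths satisfy*

$$\|z-z'\|_\infty\le K\,\varepsilon(z,z').\tag{4}$$

Taking $z'=0$, or taking $z'$ to solve a system with other coefficients, turns (4) into the two estimates of [1, Theorem 6.1].

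**Theorem 2 (degenerate dissipation).** *Suppose a Lyapunov pair satisfies (M) and either (I) or (II). Then (1) has a unique mild solution for every $x$ in each of the following cases.*

*(i) $F,h$ are Lipschitz, and (a) or (b) holds. Invertibility is not needed, and (4) holds.*

*(ii) The pair is invertible, (a) holds, $b$ is Lipschitz in $y$, and $g$ is Lipschitz in $\psi$. In case (I), assume also $P(t)\ge0$ for all $t$.*

Under (a), these theorems apply on every interval $[s,T]$. Write $z^{s,x}$ for the solution with $y(s)=x$.

**Theorem 3 (decoupling field).** *Assume the hypotheses of Theorem 1 with (a). Then $u(s,x):=\psi^{s,x}(s)$ is continuous, $u(T,\cdot)=h$, and $\psi^{s,x}(t)=u(t,y^{s,x}(t))$.*

*Suppose also that $F$ and the Fréchet derivatives $F_z,h'$ are jointly continuous. Then $u(t,\cdot)$ is Fréchet differentiable, and for $x,\xi\in\operatorname{dom}A$,*

$$
\partial_t\langle u,\xi\rangle+\langle u_x[Ax+b(t,x,u)],\xi\rangle+\langle u,A\xi\rangle+\langle g(t,x,u),\xi\rangle=0.\tag{5}
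$$

This is the decoupling equation of [1, Section 4], with $A^*$ moved onto the test vector.

**Theorem 4 (comparison and converse).**

*(i) The hypotheses of [1, Theorem 6.1] imply those of Theorem 1 with (a).*

*(ii) Let $\|S(t)\|\le1$. Let $b=B_{11}y+B_{12}\psi$, $g=B_{21}y+B_{22}\psi$ and $h=Hy$, with $H$ bounded and $B_{ij}(t)$ uniformly bounded and strongly measurable. Then the hypotheses of Theorem 1 with (a) hold if and only if the Riccati equation*

$$
\begin{aligned}
U(t)&=S(T-t)^*HS(T-t)+\int_t^TS(\sigma-t)^*N(\sigma)S(\sigma-t)\,d\sigma,\\
N&=UB_{11}+B_{22}U+UB_{12}U+B_{21},
\end{aligned}\tag{6}
$$

*has a strongly continuous solution on $[0,T]$.*

We use three classical results.

- **Minty's theorem** [14]. A continuous map on a Hilbert space that is strongly monotone with constant $c$ is bijective, with $c^{-1}$-Lipschitz inverse.
- **Schauder's invariance of domain** [14]. On a Banach space, an injective map of the form identity minus a continuous compact map is open.
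- **Dunford–Pettis.** A bounded, uniformly integrable sequence in $L^1(0,T)$ has a weakly convergent subsequence.

Below, $K$ depends only on the bounds in the hypotheses. Constants $C$ may also depend on fixed data, but never on $n$.

## 3. The energy inequality and the Lipschitz case

For two paths on $[s,T]$, applying (2) to $\hat z$ gives

$$
V_{t_2}(\hat z(t_2))+\int_{t_1}^{t_2}D\le V_{t_1}(\hat z(t_1))+2\int_{t_1}^{t_2}\langle\Pi\hat z,\hat e\rangle.\tag{7}
$$

Suppose $\bar P(s)\le0$ and $\bar P(T)\le0$. Then $V_s(\hat z(s))\le K|\hat x|\,\|\hat z\|_\infty$, and

$$
d(y(T),y'(T))=V_T\big(\hat z(T)-(0,\hat\eta)\big)\le V_T(\hat z(T))-2\langle\Pi(T)\hat z(T),(0,\hat\eta)\rangle.\tag{8}
$$

The total dissipation therefore satisfies

$$
\mathcal D:=d(y(T),y'(T))+\int_s^TD(t,z,z')\,dt\le K\varepsilon\|\hat z\|_\infty.\tag{9}
$$

### Proof of Theorem 2(i)

*The estimate.* In case (II), Gronwall's inequality gives $\|\hat y\|_\infty\le K(\varepsilon+\sqrt{\mathcal D})$. The backward equation then gives $\|\hat\psi\|_\infty\le K(\varepsilon+\|\hat y\|_\infty)$.

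In case (I), we obtain first $\|\hat\psi\|_\infty\le K(\varepsilon+\sqrt{\mathcal D})$ and then $\|\hat y\|_\infty\le K(\varepsilon+\|\hat\psi\|_\infty)$.

In both cases, (9) and Young's inequality yield (4), and hence uniqueness. This argument uses the Lipschitz bounds only between the two paths being compared. Under (a), its constant is independent of $s$.

*Existence under (a).* Let $\Lambda$ bound both the constant in (4) and the Lipschitz constant of $h$. Let $k:X\to X$ be $\Lambda$-Lipschitz. Map $z\in C([t_1,t_2];Z)$ to the path $z^+$ with forcing $F(\cdot,z)$ and

$$y^+(t_1)=x,\qquad \psi^+(t_2)=k(y^+(t_2)).$$

This map has Lipschitz constant at most $K(1+\Lambda)(t_2-t_1)$. It is therefore a contraction when $t_2-t_1\le\tau$, where $\tau>0$ is independent of $k$ and $x$.

Suppose the problem on $[t_2,T]$ is solvable for every initial value, as it is for $t_2=T$. By (4), the map $k(a)=\psi^{t_2,a}(t_2)$ is $\Lambda$-Lipschitz. Solve on $[\max(0,t_2-\tau),t_2]$ with terminal map $k$, and concatenate. Finitely many steps reach $0$.

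*Existence under (b).* For $(f,\chi)\in\mathcal H=L^2(0,T;Z)\times X$, let $z$ be the path with forcing $f$, $y(0)=x$ and $\psi(T)=\chi$. Put

$$\Phi(f,\chi)=\big(f-F(\cdot,z),\ \chi-h(y(T))\big).$$

The operator $f_1\mapsto\int_0^tS(t-\sigma)f_1\,d\sigma$ is compact on $L^2$. Indeed, it is the norm limit as $\theta\downarrow0$ of the compact operators $f_1\mapsto S(\theta)\int_0^{t-\theta}S(t-\theta-\sigma)f_1\,d\sigma$. The same holds for the backward integral.

Weak convergence in $\mathcal H$ thus implies strong convergence of $y(T)$ and of $z(t)$ for $t<T$. By dominated convergence, $I-\Phi$ is continuous and compact.

By (4), $\|\hat f\|_{L^2}+|\hat\chi|\le K\|\hat\Phi\|_{\mathcal H}$. So $\Phi$ is injective with closed range. Its range is open by invariance of domain. Hence $\Phi$ is onto, and its zero gives a solution. ∎

## 4. Approximation and compactness

Throughout this section the pair is invertible, (M) holds, and $\bar P(0),\bar P(T)\le0$. In Lemmas 5 and 6, the symbols $P,\Gamma,\bar P$ denote values at $T$.

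The first lemma replaces growth conditions. It bounds the coefficients everywhere in terms of the dissipation and their size on one small ball.

**Lemma 5.**

*(i) If $|F(t,w+v)-F(t,w)|\le\omega$ for $|v|\le r$, then for all $z$,*

$$|F(t,z)-F(t,w)|\le K\Big[\frac{D(t,z,w)}r+\Big(1+\frac\omega r\Big)(r+|z-w|)\Big].$$

*(ii) If $V_T(\xi,\chi)\ge0$, then $|\chi|\le K(|\xi|+|\Gamma^*\chi|)$.*

*(iii) If $|h(a+v)-h(a)|\le\omega$ for $|v|\le r$, then for all $y$,*

$$|h(y)-h(a)|\le K_{r,\omega}\big(1+d(y,a)+|y-a|\big).$$

*Proof.* (i) Expand $\langle G(t,z)-G(t,w+v),z-w-v\rangle\ge0$ and maximize over $|v|\le r$. This gives

$$r|G(t,z)-G(t,w)|\le D(t,z,w)+K(\omega+r)(|z-w|+r).$$

Now use $\hat F=-\frac12\Pi^{-1}(\hat G+R\hat z)$.

(ii) Since $\bar P\le0$ and $V_T(\xi,\chi)\ge0$,

$$|\bar P\chi|^2\le\|\bar P\|\langle-\bar P\chi,\chi\rangle\le K|\xi|(|\xi|+|\chi|).$$

Thus for every $\theta>0$,

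$$|\bar P\chi|\le\theta|\chi|+K_\theta|\xi|.\tag{10}$$

Invertibility gives $|\chi|\le K|\Pi(T)(0,\chi)|\le K(|\Gamma^*\chi|+|\bar P\chi|)$. Choose $\theta$ small.

(iii) Put $\zeta=(\xi,\chi)=(y-a,h(y)-h(a))$ and $\nu=(v,h(a+v)-h(a))$. Then

$$0\le d(y,a+v)=d(y,a)-2\langle\Pi(T)\zeta,\nu\rangle+V_T(\nu).$$

Maximizing over $|v|\le r$ gives

$$2r|\Gamma^*\chi|\le d(y,a)+K_{r,\omega}(1+|\xi|+|\bar P\chi|).$$

Apply (ii), and then (10) with $\theta$ small. ∎

We say that $(F_n,h_n)$ *approximates* $(F,h)$ if:

- each $(F_n,h_n)$ satisfies (C) and (M) with the given pair;
- $F_n\to F$ and $h_n\to h$ pointwise;
- near each point, $F_n$ and $h_n$ are bounded uniformly in $n$ and $t$.

**Lemma 6.** *If (S) holds, then $(F,h)$ is approximated by Lipschitz coefficients satisfying (S) with the same $\delta$.*

*Proof.* The map $G^0(t,z)=G(t,z)-\delta z$ is continuous and monotone in $z$. Let

$$J_\lambda=(I+\lambda G^0)^{-1},\qquad G^0_\lambda=G^0\circ J_\lambda=(I-J_\lambda)/\lambda.$$

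This Yosida approximation is monotone and $\lambda^{-1}$-Lipschitz, and $|G^0_\lambda|\le|G^0|$. Hence $J_\lambda z\to z$ and $G^0_\lambda\to G^0$ pointwise as $\lambda\downarrow0$.

To check measurability in $t$, take the first element $w$ of a fixed dense sequence for which $|w+\lambda G^0(t,w)-z|<1/k$. It depends measurably on $t$ and lies within $1/k$ of $J_\lambda(t)z$. Thus

$$F_\lambda=-\tfrac12\Pi^{-1}(G^0_\lambda+\delta z+Rz)$$

has the required properties.

For the terminal map, put $p(y)=Py+\Gamma^*h(y)$. From $d\ge0$ and $\bar P\le0$ we get

$$\langle\hat p,\hat y\rangle\ge\tfrac12\langle P\hat y,\hat y\rangle.$$

So for $\lambda\|P\|\le1$, the map $I+\lambda p$ has a $2$-Lipschitz inverse $j_\lambda$. Define $h_\lambda=h\circ j_\lambda$.

For $a=y+\lambda p(y)$ and $a'=y'+\lambda p(y')$, we have $h_\lambda(a)-h_\lambda(a')=\hat h$ and

$$V_T(\hat a,\hat h)=d(y,y')+2\lambda|\hat p|^2+\lambda^2\langle P\hat p,\hat p\rangle\ge0.$$

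Also $|\hat y|\le2|\hat a|$ and $\lambda|\hat p|\le3|\hat a|$. Since $\Gamma^*\hat h=\hat p-P\hat y$, Lemma 5(ii) shows that $h_\lambda$ is Lipschitz.

Finally,

$$|j_\lambda(a)-a|=|j_\lambda(a)-j_\lambda(a+\lambda p(a))|\le2\lambda|p(a)|.$$

This gives pointwise convergence and uniform local bounds along any sequence $\lambda_n\downarrow0$. ∎

**Lemma 7.** *Let $(F_n,h_n)$ approximate $(F,h)$, and let $z_n$ solve the $n$-th problem with $y_n(0)=x$. Suppose that $(z_n)$ is bounded in $L^2$, or that (S) holds uniformly in $n$. Then (1) has a solution.*

*Proof.* Let $G_n,D_n,\mathcal D_n$ refer to the $n$-th problem.

*Step 1: uniform bounds.* The unforced paths

$$w_n(t)=\big(S(t)x,\ S(T-t)^*h_n(S(T)x)\big)$$

take values in one compact set. On some $r$-neighbourhood of that set the $F_n$ are uniformly bounded. The data of $w_n$ are $(x,-F_n(\cdot,w_n),0)$. Applying (7) to $z_n,w_n$ gives

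$$\mathcal D_n\le C\|z_n-w_n\|_{L^2}.$$

Under either hypothesis, $\mathcal D_n$ and $\|z_n\|_{L^2}$ are therefore bounded.

By Lemma 5(i), $F_n(\cdot,z_n)$ is bounded in $L^1$, so $y_n$ is uniformly bounded. Lemma 5(iii) then bounds $\psi_n(T)$. Writing $\gamma_n=G_n(\cdot,z_n)$, we conclude that

$$\|z_n\|_\infty+\|\gamma_n\|_{L^1}\le C.$$

*Step 2: no concentration in time.* Fix $v\in Z$ and $m\ge1$. Monotonicity gives

$$\langle\gamma_n-G_n(t,w_n\pm mv),\ z_n-w_n\mp mv\rangle\ge0.$$

The $G_n$ are uniformly bounded on compact sets, so $m|\langle\gamma_n,v\rangle|\le D_n(t,z_n,w_n)+C_{m,v}$. For measurable $B\subset[0,T]$ this yields

$$\int_B|\langle\gamma_n,v\rangle|\le C/m+C_{m,v}|B|.$$

Thus each scalar sequence $\langle\gamma_n,v\rangle$ is uniformly integrable.

Take an orthonormal basis $(v_i)$ of $Z$. Along a diagonal subsequence, $\langle\gamma_n,v_i\rangle\rightharpoonup c_i$ in $L^1$ for every $i$. Weak lower semicontinuity gives $\int(\sum_{i\le k}c_i^2)^{1/2}\le C$ for all $k$. By monotone convergence, $\gamma=\sum_ic_iv_i$ belongs to $L^1(0,T;Z)$.

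The coordinate projections converge uniformly on compact sets. Consequently,

$$
\int_0^T\langle\gamma_n-\gamma,\phi\rangle\to0\quad\text{for every measurable $\phi$ with relatively compact range.}\tag{11}
$$

*Step 3: the limit path.* Pass to a further subsequence with $z_n\rightharpoonup\bar z$ in $L^2$ and $\psi_n(T)\rightharpoonup\psi_T$. Let $z=(y,\psi)$ be the path with $y(0)=x$, $\psi(T)=\psi_T$ and forcing

$$f=-\tfrac12\Pi^{-1}(\gamma+R\bar z).$$

The forcing of $z_n$ is $-\frac12\Pi^{-1}(\gamma_n+Rz_n)$. For $v\in X$, we may apply (11) to the functions

$$\sigma\mapsto1_{\sigma\le t}\,\Pi(\sigma)^{-1}(S(t-\sigma)^*v,0),\qquad \sigma\mapsto1_{\sigma\ge t}\,\Pi(\sigma)^{-1}(0,S(\sigma-t)v).$$

The integral formulas for paths then show that $z_n(t)\rightharpoonup z(t)$ for every $t$. In particular, $\bar z=z$.

*Step 4: a limiting inequality.* Apply (2) to $z_n-z$, whose first component vanishes at $0$. Since $\bar P(0)\le0$,

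$$\int_0^T\langle\gamma_n-\gamma,z_n-z\rangle+V_T(z_n(T)-z(T))\le0.$$

Let $w\in C([0,T];Z)$ and $a\in X$, and put $\nu_n=(a,h_n(a))$. By (M),

$$\int_0^T\langle\gamma_n-G_n(t,w),z_n-w\rangle+V_T(z_n(T)-\nu_n)\ge0.$$

Subtract the first inequality from the second. The products of two weakly convergent factors cancel, leaving

$$
\begin{aligned}
0\le{}&\int_0^T\langle\gamma_n-\gamma,z-w\rangle+\int_0^T\langle\gamma-G_n(t,w),z_n-w\rangle\\
&+2\langle\Pi(T)(z_n(T)-z(T)),z(T)-\nu_n\rangle+V_T(z(T)-\nu_n).
\end{aligned}
$$

Use (11) in the first integral and dominated convergence in the second. In the limit,

$$
\int_0^T\langle\gamma-G(t,w),z-w\rangle+V_T\big(z(T)-(a,h(a))\big)\ge0.\tag{12}
$$

*Step 5: identification.* Take $w=z$ in (12), and put $\chi=\psi(T)-h(y(T))$. The choice $a=y(T)$ gives $\langle\bar P(T)\chi,\chi\rangle\ge0$, so $\bar P(T)\chi=0$. The choice $a=y(T)-\theta v$ gives

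$$\theta^2\langle P(T)v,v\rangle+2\theta\langle\Gamma(T)v,\psi(T)-h(a)\rangle\ge0.$$

Divide by $\theta$ and let $\theta\downarrow0$. Since $v$ is arbitrary, $\Gamma(T)^*\chi=0$. Hence $\Pi(T)(0,\chi)=0$, and $\chi=0$.

Now take $a=y(T)$ and $w=z-\theta\phi$ with $\phi$ continuous. Dividing (12) by $\theta$ and letting $\theta\downarrow0$ gives $\int\langle\gamma-G(t,z),\phi\rangle\ge0$ for all such $\phi$. Thus $\gamma=G(\cdot,z)$, which means $f=F(\cdot,z)$. ∎

## 5. Proofs of Theorems 1 and 2(ii)

### Proof of Theorem 1

For Lipschitz coefficients, (S) implies (II). So Theorem 2(i) gives (4), and it solves the approximate problems of Lemma 6. Lemma 7 then gives existence in general. Uniqueness follows from (9) and (S). Stability is a special case of the next lemma. ∎

**Lemma 8.** *Assume the hypotheses of Theorem 1. Let $z_n,w_n$ be paths on $[s_n,T]$, where $\bar P(s_n)\le0$. Suppose the $w_n$ take values in one compact set $\mathcal K$, and $\varepsilon_n=\varepsilon(z_n,w_n)\to0$. Then $E_n=\|z_n-w_n\|_\infty\to0$.*

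*Proof.* Put

$$\omega_r(t)=\sup\{|F(t,w+v)-F(t,w)|:w\in\mathcal K,\ |v|\le r\}.$$

This function is measurable by separability and bounded for small $r$. By compactness, it tends to zero for each $t$ as $r\downarrow0$.

Let $\mathcal D_n$ be the total dissipation of $z_n,w_n$. Lemma 5(i) and (S) give

$$
\|F(\cdot,z_n)-F(\cdot,w_n)\|_{L^1}\le K(r+\|\omega_r\|_{L^1})+C_r\big(\mathcal D_n+\sqrt{\mathcal D_n}\big).\tag{13}
$$

First fix a small $r$. By (13), Lemma 5(iii) and (9),

$$E_n\le C(1+\mathcal D_n)\le C(1+\varepsilon_nE_n).$$

Hence $E_n$ is bounded, and $\mathcal D_n\to0$ by (9).

Now let $n\to\infty$ and then $r\downarrow0$ in (13). The difference of the forcings tends to zero in $L^1$, so the difference of the first components tends to zero uniformly. Continuity of $h$ and compactness of $\mathcal K$ show that the terminal difference of the second components tends to zero. The backward formula completes the proof. ∎

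### Proof of Theorem 2(ii)

For two solutions with the same initial value, (9) gives $\mathcal D=0$. In case (II), Gronwall's inequality gives $\hat y=0$ and then $\hat\psi=0$. In case (I) the order is reversed. This proves uniqueness.

*Existence in case (II).* Let $y^0$ solve $\dot y^0=Ay^0+b(t,y^0,0)$ with $y^0(0)=x$, and put $w=(y^0,0)$. This path has data $(x,(0,e_2),\eta)$ with $e_2$ bounded. Define

$$F_n(t,z)=F(t,z)-\tfrac1{2n}\Pi(t)^{-1}(z-w(t)).$$

Then $(F_n,h)$ approximates $(F,h)$, the data of $w$ are unchanged, and $D_n=D+|\hat z|^2/n$. Theorem 1 provides solutions $z_n$. By Lemma 7, it suffices to bound them.

Put $\hat z=z_n-w$ and

$$E=1+\|\hat z\|_\infty,\qquad Q=1+\|\Gamma\hat y+\bar P\hat\psi\|_\infty\le CE.$$

The residuals of $w$ lie in the second component. So (7) and (8) give

$$d+\int_t^TD_n\le V_t(\hat z(t))+CQ\qquad(0\le t\le T).$$

Therefore $\mathcal D_n\le CQ$ and $V_t(\hat z(t))\ge-CQ$.

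By (II), the forcing of $\hat y$ is bounded by $K(|\hat y|+\sqrt{D_n})$. Hence $\|\hat y\|_\infty\le C\sqrt Q$, and

$$|\bar P\hat\psi|^2\le K\langle-\bar P\hat\psi,\hat\psi\rangle\le C(Q+\|\hat y\|_\infty E)\le CE^{3/2}.$$

It follows that $Q\le CE^{3/4}$.

Lemma 5 bounds the forcing of $\hat\psi$ by $C(1+D_n+|\hat z|)$ and its terminal value by $CQ$. Gronwall's inequality gives $\|\hat\psi\|_\infty\le CQ$. Thus $E\le CQ\le CE^{3/4}$, and $E\le C$.

*Existence in case (I).* Take $w=(S(\cdot)x,\psi^0)$, where $\psi^0$ solves the backward equation along $S(\cdot)x$ with terminal value $h(S(T)x)$. Its data are $(x,(e_1,0),0)$. Define $F_n,z_n,E$ as before, and put $Q=1+\|P\hat y+\Gamma^*\hat\psi\|_\infty$.

Now (7) on $[0,t]$ gives $\mathcal D_n\le CQ$ and $V_t(\hat z(t))\le CQ$. Condition (I) gives $\|\hat\psi\|_\infty\le C\sqrt Q$. Since $P\ge0$,

$$|P\hat y|^2\le K\langle P\hat y,\hat y\rangle\le C(Q+\|\hat\psi\|_\infty E),$$

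so $Q\le CE^{3/4}$. Lemma 5(i) and Gronwall's inequality give $\|\hat y\|_\infty\le CQ$. Again $E\le C$. ∎

## 6. Proof of Theorem 3

The identity $\psi^{s,x}(t)=u(t,y^{s,x}(t))$ follows from uniqueness on $[t,T]$.

*Continuity.* Let $(s_n,x_n)\to(s,x)$ and $z=z^{s,x}$. Extend $f=F(\cdot,z)$ by zero to $[0,s)$. Let $w^{\sigma,a}$ be the path on $[\sigma,T]$ with forcing $f$, initial value $a$, and terminal value $\psi(T)$ for its second component.

The map $(\sigma,a,t)\mapsto w^{\sigma,a}(t)$ is continuous, and $w^{s,x}=z$. So the paths $w_n=w^{s_n,x_n}$ take values in one compact set. Dominated convergence gives $\varepsilon(z^{s_n,x_n},w_n)\to0$. By Lemma 8, $z^{s,x}(t)$ is jointly continuous in $(s,x,t)$.

*Differentiability.* Linearize along $z=z^{s,x}$, with coefficients $F_z(t,z(t))$ and $h'(y(T))$. Difference quotients show that the linearized system satisfies (M) and (S). By Theorem 1 it has a solution $\zeta=\zeta^{s,x,v}$ with initial value $v$. This solution is linear in $v$, and $\|\zeta\|_\infty\le C|v|$.

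For the nonlinear system, the path $z+\zeta$ has data $(x+v,o(|v|),o(|v|))$. Both $z+\zeta$ and $z^{s,x+v}$ tend uniformly to $z$ as $v\to0$. The derivatives of the coefficients are bounded near the compact trajectory of $z$, so the proof of (4) applies to these two paths. Thus

$$\|z^{s,x+v}-z-\zeta\|_\infty=o(|v|).$$

Hence $u(s,\cdot)$ is Fréchet differentiable, and $u_x(s,x)v$ is the second component of $\zeta(s)$.

This expression is jointly continuous in $(s,x,v)$. Indeed, let $(s_n,x_n,v_n)\to(s,x,v)$. Take the path on $[s_n,T]$ with initial value $v_n$, the terminal value of $\zeta$, and the forcing of $\zeta$ extended by zero. Its residuals in the $n$-th linearized system tend to zero, by the continuity proved above. These systems have uniformly bounded coefficients, so (4) shows that its distance from $\zeta^{s_n,x_n,v_n}$ tends to zero.

*The equation.* Let $x,\xi\in\operatorname{dom}A$, $t<T$, and $(y,\psi)=z^{t,x}$. Then

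$$\Delta_\theta:=y(t+\theta)-x=\theta[Ax+b(t,x,u(t,x))]+o(\theta).$$

The right derivative of $\langle\psi,\xi\rangle$ at $t$ is $-\langle u,A\xi\rangle-\langle g(t,x,u),\xi\rangle$. Moreover,

$$u(t+\theta,x)-u(t,x)=\psi(t+\theta)-\psi(t)-\int_0^1u_x(t+\theta,x+\alpha\Delta_\theta)\Delta_\theta\,d\alpha.$$

Pair with $\xi$, divide by $\theta$, and let $\theta\downarrow0$. This proves (5) for the right derivative. That derivative is continuous in $t$, so $\langle u(\cdot,x),\xi\rangle$ is $C^1$. ∎

## 7. Proof of Theorem 4

**Lemma 9.** *Let $\|S(t)\|\le1$ and let $F,h$ be Lipschitz. Suppose a Lyapunov pair satisfies (M), either (I) or (II), and $P(t)\ge0\ge\bar P(t)$ for all $t$. Then some invertible pair satisfies (M), (S) and (a).*

*Proof.* Enlarge $L$ so that $|\hat F|^2\le L|\hat z|^2$ and $|\hat h|^2\le L|\hat y|^2$. Put $k=L+2$ and, for $\alpha,\beta>0$,

$$\tilde\Pi=\Pi+\operatorname{diag}(\alpha e^{-kt},-\beta e^{kt}),\qquad \tilde R=R-k\operatorname{diag}(\alpha e^{-kt},\beta e^{kt}).$$

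The added terms satisfy (3), because $A$ and $A^*$ are dissipative. So $(\tilde\Pi,\tilde R)$ is a Lyapunov pair satisfying (a). It is invertible, since $\tilde\Pi$ is self-adjoint and

$$\langle\tilde\Pi(y,\psi),(y,-\psi)\rangle\ge\alpha e^{-kT}|y|^2+\beta|\psi|^2.$$

Furthermore,

$$
\begin{aligned}
\tilde D&\ge D+\alpha e^{-kt}\big((L+1)|\hat y|^2-|\hat b|^2\big)+\beta e^{kt}\big((L+1)|\hat\psi|^2-|\hat g|^2\big),\\
\tilde d&=d+\alpha e^{-kT}|\hat y|^2-\beta e^{kT}|\hat h|^2.
\end{aligned}
$$

In case (I), take $\beta=e^{-kT}/L$ and $\alpha=\beta/(2L)$. In case (II), take $\alpha=1/L$ and $\beta=\alpha e^{-2kT}/(2L)$. In both cases $\tilde d\ge0$ and

$$\tilde D\ge\tfrac12\alpha e^{-kT}|\hat y|^2+\tfrac12\beta|\hat\psi|^2.\qquad∎$$

### Proof of (i)

Yong's operator $\Pi$ solves a Lyapunov equation whose coefficients $\mathbb M,\mathbb Q$ are understood to be bounded and measurable. Put $R=\Pi\mathbb M+\mathbb M^*\Pi-\mathbb Q$. Then [1, Proposition 5.1], applied with zero coupling on a subinterval, is (2) with equality.

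His Definition 5.3 implies $\bar P(0)\le0$. For type (I), it also gives $\mu>0$ such that, for all $\rho\in[0,1]$ and $\zeta=(\xi,\chi)$,

$$\langle R\zeta+2\rho\Pi F_z\zeta,\zeta\rangle\le-\mu|g_y\xi|^2,\qquad V_T(\xi,\rho h'(y)\xi)\ge\mu|h'(y)\xi|^2.$$

For type (II), the right-hand sides are $-\mu|b_\psi\chi|^2$ and $0$.

At $\rho=0$ we get $R\le0$ and $P(T)\ge0$. Apply (2) to $(0,S(t-\cdot)^*\chi)$ on $[0,t]$ and to $(S(\cdot-t)\xi,0)$ on $[t,T]$. This gives $\bar P(t)\le0\le P(t)$.

At $\rho=1$, integrate along the segment between two points. For the terminal inequality use Jensen's inequality, which applies because $\chi\mapsto V_T(\hat y,\chi)$ is concave. Type (I) yields

$$D\ge\mu\int_0^1|g_y(t,z'+\theta\hat z)\hat y|^2d\theta,\qquad d\ge\mu|\hat h|^2.$$

Type (II) yields

$$D\ge\mu\int_0^1|b_\psi(t,z'+\theta\hat z)\hat\psi|^2d\theta,\qquad d\ge0.$$

Since $g_\psi$ and $b_y$ are bounded, we obtain (M) and, respectively, (I) or (II). Yong's semigroups are contractions, so Lemma 9 applies. ∎

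### Proof of (ii)

Let $U$ solve (6), and let $z$ be a path on $[t,\tau]$ with forcing $f$. Equation (6) also holds with $(T,H)$ replaced by $(\tau,U(\tau))$. Apply it to $y(t)$ and substitute

$$S(\sigma-t)y(t)=y(\sigma)-\int_t^\sigma S(\sigma-r)f_1(r)\,dr.$$

Fubini's theorem gives

$$
U(t)y(t)=S(\tau-t)^*U(\tau)y(\tau)-\int_t^\tau S(\sigma-t)^*(Uf_1-Ny)\,d\sigma.\tag{14}
$$

Put $\Theta z=(y,\phi)=(y,\psi-Uy)$ and $\mathcal Nz=(0,Ny)$. By (14), $\Theta z$ is a path with forcing $\Theta f+\mathcal Nz$. In these variables the coefficients become

$$\tilde b=(B_{11}+B_{12}U)y+B_{12}\phi,\qquad \tilde g=(B_{22}+UB_{12})\phi,\qquad \tilde h=0.$$

They satisfy (M) and (I) with the zero pair. Let $(\tilde\Pi,\tilde R)$ be the pair supplied by Lemma 9, and set

$$\Pi=\Theta^*\tilde\Pi\Theta,\qquad R=\Theta^*\tilde R\Theta+\Theta^*\tilde\Pi\mathcal N+\mathcal N^*\tilde\Pi\Theta.$$

The adjoint of (6) shows that $U^*$, and hence $\Pi$, is strongly continuous. The change of variables preserves (2), $D$, $d$ and $\bar P$. Since $\Theta$ and $\Theta^{-1}$ are uniformly bounded, this pair satisfies the hypotheses of Theorem 1 with (a).

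Conversely, assume those hypotheses. By contraction, (6) has a solution near $T$, and it continues backward while its norm stays bounded. For $s$ in its interval of existence, solve

$$\dot y=Ay+(B_{11}+B_{12}U)y,\qquad y(s)=x.$$

By (14), $(y,Uy)$ solves the problem on $[s,T]$. So (4) gives $\|U(s)\|\le K$ independently of $s$, and $U$ extends to $[0,T]$. ∎

## 8. Examples

**Example 1: classical monotonicity.** The pair $\Pi=\begin{pmatrix}0&I\\I&0\end{pmatrix}$, $R=0$, satisfies (3) and (a) for every $A$. By Theorem 1, equation (1) is well posed for every generator and all continuous coefficients with

$$\langle\hat g,\hat y\rangle-\langle\hat b,\hat\psi\rangle\ge\delta|\hat z|^2,\qquad \langle\hat h,\hat y\rangle\ge0.$$

For instance, on $X=L^2(\Omega)$ with $\Omega$ bounded, one may take

$$b=\sin y-\psi-e^{\|\psi\|^2}\psi,\qquad g=y+y^{1/3}+\|y\|^2y,\qquad h=y^{1/3}.$$

This system has no polynomial growth bound and is not locally Lipschitz.

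Theorem 2(ii) covers the degenerate control case $b=-BB^*\psi$ with $B$ bounded. Here $g(t,y)$ and $h(y)$ may be any continuous maps that are monotone in $y$.

**Example 2: the improvement is strict even for scalar linear equations.** Take $X=\mathbb R$, $A=0$, $b=y-\psi$, $g=\psi-y$ and $h(y)=y$. Then $U\equiv1$ solves (6), so Theorem 1 applies for every $T$.

For $T\ge4$, choose $\rho\in(0,1)$ with $\rho(1-\rho)T=1$. The system $(\rho b,\rho g,\rho h)$ has the nonzero solution $(\rho t,\rho t-1)$ with $x=0$. A Lyapunov operator in Yong's sense forces uniqueness for every $\rho$ [1, Proposition 5.4], so none exists.

**Example 3: (M) alone is insufficient.** Let $X=\mathbb R^2$, $A=0$, $T=\pi/2$, and let $J$ be rotation by $\pi/2$. Take $b=J\psi$, $g=-Jy$ and $h=0$. The pair of Example 1 gives $D=d=0$. Every solution satisfies $\ddot y=-y$ and $\dot y(T)=0$, so $y(0)=0$. There is no solution for $x\ne0$.

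**Example 4: compactness cannot be dropped from (b).** Let $A=0$, $T=1$, $h=0$ and $F=Bz$, with $B$ bounded and skew-adjoint. Put

$$\Pi(t)=e^{(t-1)B}\Big(\operatorname{diag}(I,-I)+\frac{1-t}2\Big)e^{(1-t)B},\qquad R=\dot\Pi.$$

This pair is invertible, with $D=|\hat z|^2/2$, $d=|\hat y|^2$ and $\bar P(1)=-I$. If $e^B$ maps $\{0\}\times X$ into itself, then $\bar P(0)=-I/2$.

For $X=\mathbb R$ and $B=\pi\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, Theorem 1 applies with (b). Yet the problem on $[\frac12,1]$ is unsolvable for $x\neq0$. Thus (b) covers problems that have no decoupling field.

Now take $Z=\ell^2(\mathbb Z)$, with $y$ the coordinates $n\ge0$ and $\psi$ the coordinates $n<0$. Identify the basis vector $e_n$ with $e^{in\theta}$, and let $B$ be the Fourier multiplier $-i\theta$ on $(-\pi,\pi)$. This is a real skew-adjoint operator with $e^Be_n=e_{n-1}$.

All hypotheses of Theorem 1 with (b) hold except compactness. However, coordinate $-1$ of $z(1)=e^Bz(0)$ equals $x_0$, while the terminal condition requires it to vanish. There is no solution when $x_0\ne0$.
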